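\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic positivity and cyclicity]{Asymptotically positive semigroups: an elementary proof of cyclicity}
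\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora proved that the generator of a uniformly asymptotically positive $C_0$-semigroup on a complex Banach lattice has cyclic peripheral spectrum. We give a short proof that takes place in the given lattice. It combines the inequality $1-\cos n\theta\le n^2(1-\cos\theta)$ with the resolvent identity and needs no ultrapowers, biduals, quotients, or pseudo-resolvents. A change in one step also yields Arora's theorem on the peripheral spectrum under asymptotic domination.
\end{abstract}

\maketitle

\section{Introduction}

Cyclicity of the peripheral spectrum is one of the basic conclusions of Perron--Frobenius theory. Lotz \cite{Lotz1968} and Krieger \cite{Krieger1969} established it for Abel bounded positive operators on Banach lattices; see \cite{Glueck2018} for the history. The semigroup version goes back to Greiner \cite{Greiner1981} and is presented in \cite[Theorem~C-III-2.10]{Nagel1986}. Recently, Dobrick \cite{Dobrick2026} removed all growth assumptions for single positive operators, using the subharmonicity of the spectral radius together with ultrapowers and biduals.

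Daners, Gl\"uck, and Kennedy \cite{DGK2016} studied semigroups that are positive only in the limit $t\to\infty$. For these, cyclicity was proved by Arora \cite[Theorem~4.7]{Arora2024}, following a discrete-time result of Gl\"uck \cite[Theorem~7.1]{Glueck2017}. The results on positive operators do not apply directly, since neither the semigroup operators nor the resolvents need be positive. Arora's proof, the only one we know of, recovers positivity by passing to an ultrapower, then to its bidual, and then to a fixed space that becomes a Banach lattice after renorming. It finishes in a quotient of that space with a Wielandt-type result on eigenvectors of positive pseudo-resolvents.

\subsection*{Contributions and organisation of the article}

Wielandt-type arguments analyse the case of equality in a triangle inequality. They need exact eigenvectors and exact positivity, which is what the above constructions supply. We use instead the inequality
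\begin{equation}
    \label{eq:cosine}
    1-\cos n\theta\le n^2(1-\cos\theta),
\end{equation}
which tolerates errors in both. The idea is as follows. Let $A$ be the generator, with spectral bound $0$, and let $f$ be an approximate eigenvector for $i\beta$. If $in\beta$ is not a spectral value, then \eqref{eq:cosine} shows that the Abel mean $r\Res(r,A)$ enlarges $\modulus f$ by a fixed factor greater than $1$, up to an error that vanishes as $r\downarrow0$. This contradicts the boundedness of the semigroup.

\begin{enumerate}[\upshape (a)]
    \item In Section~\ref{sec:abel}, we express asymptotic positivity as an estimate for Abel means.
    \item In Section~\ref{sec:cyclicity}, we prove Arora's cyclicity theorem under its original hypotheses (Theorem~\ref{thm:cyclicity}).
    \item In Section~\ref{sec:domination}, we obtain the domination theorem \cite[Theorem~5.4]{Arora2024} from the same argument. This section is not needed for the main result.
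\end{enumerate}

Our contribution is the proof; its individual ingredients are classical. Inequality~\eqref{eq:cosine} is familiar from the theory of characteristic functions. For $n=2$ it is, after a shift by $\pi$, the inequality $3+4\cos\theta+\cos2\theta\ge0$ used by de la Vall\'ee Poussin and Mertens to compare the zeta function at three points \cite[Chapter~III]{Titchmarsh1986}, and we compare three values of the resolvent in a similar way. Non-negative trigonometric polynomials also appear in \cite{Dobrick2026}, where they produce positive minorants of an operator. The vector $h$ in Lemma~\ref{lem:lattice} is the usual $f^{[n]}$ of \cite[Definition~C-III-2.1]{Nagel1986}, and the functional $p$ in Section~\ref{sec:abel} is the canonical half-norm \cite{ACK1982} of the real part.

\subsection*{Notation and preliminaries}

Throughout, $E$ is a complex Banach lattice with positive cone $E_+$, and $\bbT$ is the unit circle. For the generator $A$ of a $C_0$-semigroup $(e^{tA})_{t\ge0}$, we write $\sigma(A)$ for the spectrum, $s(A)$ for the spectral bound, and $\Res(\lambda,A):=(\lambda-A)^{-1}$. The \emph{peripheral spectrum} of $A$ is $\sigma(A)\cap(s(A)+i\bbR)$. For $T\in\calL(E)$, put
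\[
    \delta(T):=\sup\{\dist(Tu,E_+): u\in E_+,\ \norm u\le1\}\le\norm T.
\]
A semigroup with $s(A)>-\infty$ is \emph{uniformly asymptotically positive} if the family $(e^{t(A-s(A))})_{t\ge0}$ is bounded and $\delta(e^{t(A-s(A))})\to0$ as $t\to\infty$. This is the definition used in \cite{Arora2024}. The semigroup is not assumed to be real.

We rely on three textbook facts.
\begin{enumerate}[\upshape (F1)]
    \item If $\norm{e^{tA}}\le M$ for all $t\ge 0$ and $\re\lambda>0$, then $\Res(\lambda,A)x=\int_0^\infty e^{-\lambda t}e^{tA}x\dx t$ for all $x\in E$, and $\norm{\Res(\lambda,A)}\le M/\re\lambda$ \cite[Theorem~II.1.10]{EngelNagel2000}.
    \item Every boundary point of $\sigma(A)$ is an approximate eigenvalue of $A$ \cite[Proposition~IV.1.10]{EngelNagel2000}.
    \item (Kakutani) For $0\ne u\in E_+$, the ideal generated by $u$ is isomorphic, as a complex vector lattice, to a space $C(K)$ with $K$ compact, in such a way that $u$ corresponds to the constant function $1$ \cite[Sections~II.7 and~II.11]{Schaefer1974}.
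\end{enumerate}

\section{Asymptotic positivity and Abel means}
\label{sec:abel}

We measure the failure of the inequality $\re x\le0$ by
\[
    p(x):=\norm{(\re x)^+}\qquad(x\in E).
\]
The functional $p$ is sublinear and $p(x)\le\norm x$, with equality on $E_+$. Hence $\modulus{p(x)-p(y)}\le\norm{x-y}$, and $p$ satisfies the triangle inequality for integrals. Moreover, $\re x\le\re y$ implies $p(x)\le p(y)$. Asymptotic positivity enters the proof of the main theorem only through the following lemma.

\begin{lemma}
    \label{lem:abel}
    \begin{enumerate}[\upshape (a)]
        \item For $T\in\calL(E)$ and $x\in E$, we have $p(Tx)\le\norm Tp(x)+3\delta(T)\norm x$.
        \item Let $(T_t)_{t\ge0}$ be a strongly continuous family in $\calL(E)$ with $\norm{T_t}\le M$ and $\delta(T_t)\to0$ as $t\to\infty$. There are numbers $\epsilon(r)$, tending to $0$ as $r\downarrow0$, such that
        \[
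            p\left(\int_0^\infty re^{-rt}T_tg(t)\dx t\right)\le M\sup_{t\ge0}p(g(t))+\epsilon(r)\sup_{t\ge0}\norm{g(t)}
        \]
        for all $r>0$ and all bounded continuous $g:[0,\infty)\to E$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Let $c\in\{-1,i,-i\}$. Since $p$ vanishes on $cE_+$, we have $p(cTu)\le\dist(Tu,E_+)\le\delta(T)\norm u$ for $u\in E_+$. Apply this to the last three terms of
    \[
        x=(\re x)^+-(\re x)^-+i(\im x)^+-i(\im x)^-,
    \]
    and use $\norm{T(\re x)^+}\le\norm Tp(x)$ for the first.

    (b) The function $t\mapsto\delta(T_t)$ is bounded, and it is measurable as a supremum of continuous functions. Integrating (a) gives the estimate with $\epsilon(r):=3\int_0^\infty re^{-rt}\delta(T_t)\dx t=3\int_0^\infty e^{-t}\delta(T_{t/r})\dx t$, which tends to $0$ by dominated convergence.
\end{proof}

\section{Cyclicity of the peripheral spectrum}
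\label{sec:cyclicity}

\begin{theorem}[{\cite[Theorem~4.7]{Arora2024}}]
    \label{thm:cyclicity}
    Let $(e^{tA})_{t\ge0}$ be a uniformly asymptotically positive $C_0$-semigroup on a complex Banach lattice $E$. If $\beta\in\bbR$ and $s(A)+i\beta\in\sigma(A)$, then $s(A)+in\beta\in\sigma(A)$ for every $n\in\bbZ$.
\end{theorem}

For the proof, we transfer two inequalities from the unit circle to $E$.

\begin{lemma}
    \label{lem:lattice}
    Let $0\ne f\in E$.
    \begin{enumerate}[\upshape (a)]
        \item Let $n\in\bbZ$ and $a>0$ satisfy $an^2\le1$. There is $h\in E$ with $\modulus h=\modulus f$ and
        \[
            \re(\zeta f)\le(1-a)\modulus f+a\re(\zeta^nh)\qquad\text{for all }\zeta\in\bbT.
        \]
        \item For every integer $N\ge3$, we have $\cos(\pi/N)\modulus f\le\bigvee_{\zeta^N=1}\re(\zeta f)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By (F3), we may assume that $\modulus f=1$ in $C(K)$, so that $f$ is a function with values in $\bbT$.

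    (a) For $z\in\bbT$, squaring $\modulus{1-z^n}\le\modulus n\modulus{1-z}$ gives $1-\re z^n\le n^2(1-\re z)$, which is~\eqref{eq:cosine}. Thus $\re z\le1-a+a\re z^n$. Take $h:=f^n$ and $z=\zeta f(k)$ for $k\in K$.

    (b) Each point of $\bbT$ is rotated into the arc $\modulus{\arg z}\le\pi/N$ by some $N$-th root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclicity}]
    After rescaling, $s(A)=0$ and $M:=\sup_{t\ge0}\norm{e^{tA}}<\infty$. Let $\epsilon(r)$ be as in Lemma~\ref{lem:abel}(b) for $T_t=e^{tA}$. Suppose that $i\beta\in\sigma(A)$ but $in\beta\notin\sigma(A)$, and put $a:=1/(n^2+2)$. All limits below are taken as $r\downarrow0$.

    By (F2), for each $r>0$ there is a unit vector $f_r$ in the domain of $A$ with $\norm{(i\beta-A)f_r}\le r^2$. Let $h_r$ be the unit vector associated with $f_r$ by Lemma~\ref{lem:lattice}(a). Then
    \begin{equation}
        \label{eq:limits}
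        r\Res(r+i\beta,A)f_r-f_r\to0\qquad\text{and}\qquad r\Res(r+in\beta,A)h_r\to0.
    \end{equation}
    Indeed, the first vector equals $-\Res(r+i\beta,A)(i\beta-A)f_r$ and so has norm at most $Mr$. The second limit holds because the resolvent is bounded near $in\beta$.

    \emph{Step 1: For every $\zeta\in\bbT$, we have}
    \begin{equation}
        \label{eq:step-one}
        p\big(\zeta f_r-(1-a)\,r\Res(r,A)\modulus{f_r}\big)\to0.
    \end{equation}
    Consider the functions
    \begin{equation}
        \label{eq:test-functions}
        w(t):=(1-a)\modulus{f_r}+a\zeta^ne^{-in\beta t}h_r\qquad\text{and}\qquad g(t):=\zeta e^{-i\beta t}f_r-w(t).
    \end{equation}
    We have $\norm{g(t)}\le2$, and Lemma~\ref{lem:lattice}(a), with $\zeta e^{-i\beta t}$ in place of $\zeta$, says that $p(g(t))=0$. So Lemma~\ref{lem:abel}(b) and (F1) give
    \[
        p\big(\zeta\,r\Res(r+i\beta,A)f_r-(1-a)\,r\Res(r,A)\modulus{f_r}-a\zeta^n\,r\Res(r+in\beta,A)h_r\big)\le2\epsilon(r).
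    \]
    Now~\eqref{eq:step-one} follows from~\eqref{eq:limits}.

    \emph{Step 2: There is $q\in(0,1)$ such that $x_r:=\modulus{f_r}-q\,r\Res(r,A)\modulus{f_r}$ satisfies $p(x_r)\to0$.}
    Fix $N\ge3$ with $c:=\cos(\pi/N)>1-a$ and let $q:=(1-a)/c$. A finite supremum is at most the sum of the positive parts of its terms. Hence Lemma~\ref{lem:lattice}(b) and Step~1 yield
    \[
        c\,p(x_r)\le\sum_{\zeta^N=1}p\big(\zeta f_r-(1-a)\,r\Res(r,A)\modulus{f_r}\big)\to0.
    \]

    \emph{Step 3: We reach a contradiction.}
    Let $r':=(1-q)r$. Since $qr=r-r'$, the resolvent identity gives $\Res(r',A)x_r=\Res(r,A)\modulus{f_r}$, and therefore
    \[
        \modulus{f_r}=x_r+\frac q{1-q}\,r'\Res(r',A)x_r.
    \]
    We have $\norm{x_r}\le1+M$. Applying Lemma~\ref{lem:abel}(b) to the constant function $x_r$, we obtain
    \[
        1=p(\modulus{f_r})\le p(x_r)+\frac q{1-q}\big(Mp(x_r)+(1+M)\epsilon(r')\big)\to0,
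    \]
    which is absurd.
\end{proof}

\begin{remark}
    The mechanism is easiest to see for a bounded \emph{positive} semigroup. Let $n\ne0$ and $a=1/n^2$. The integration in Step~1 now produces no error, and taking the supremum over all $\zeta\in\bbT$ gives
    \[
        n^2\modulus{\Res(r+i\beta,A)f}\le(n^2-1)\Res(r,A)\modulus f+\modulus{\Res(r+in\beta,A)h}
    \]
    for $f$ and $h$ as in Lemma~\ref{lem:lattice}(a). If the semigroup is contractive and $i\beta\in\sigma(A)$, then passing to operator norms gives $\norm{\Res(r+in\beta,A)}\ge n^2/r-(n^2-1)/r=1/r$, so $in\beta\in\sigma(A)$. In the general proof, Step~2 uses finitely many $\zeta$ so that the errors can be summed, and Step~3 replaces contractivity by boundedness.
\end{remark}

\section{Peripheral spectrum of dominated semigroups}
\label{sec:domination}

As in \cite[Definition~5.1]{Arora2024}, a semigroup $(e^{tB})_{t\ge0}$ for which $(e^{t(B-s(B))})_{t\ge0}$ is bounded \emph{uniformly asymptotically dominates} $(e^{tA})_{t\ge0}$ if
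\[
    \delta\big(e^{t(B-s(B))}-e^{t(A-s(B))}\big)\to0\qquad\text{as }t\to\infty.
\]
For real semigroups, the next result is \cite[Theorem~5.4]{Arora2024}, which extends a theorem of R\"abiger and Wolff \cite[Corollary~6.2]{RabigerWolff2000}.

\begin{theorem}
    Let $(e^{tA})_{t\ge0}$ and $(e^{tB})_{t\ge0}$ be uniformly asymptotically positive $C_0$-semigroups on a complex Banach lattice $E$, and assume that the second uniformly asymptotically dominates the first. Then $\sigma(A)\cap(s(B)+i\bbR)\subseteq\sigma(B)$.
\end{theorem}

\begin{proof}
    Subtracting $s(B)$ from both generators, we may assume that $s(B)=0$. Put $D_t:=e^{tB}-e^{tA}$, so that $\delta(D_t)\to0$. Let $i\beta\in\sigma(A)$. In particular, $s(A)\ge0$.

    We first check that $s(A)=0$. Let $S_t:=e^{t(A-s(A))}$ and let $u\in E_+$ with $\norm u\le1$. Lemma~\ref{lem:abel}(a) gives $p(e^{tA}u)\le\norm{e^{tB}}+3\delta(D_t)$. Since $p$ agrees with the norm on $E_+$, every $y\in E$ satisfies $\norm y\le p(y)+2\dist(y,E_+)$. Hence
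    \[
        \norm{S_tu}\le e^{-ts(A)}\big(\norm{e^{tB}}+3\delta(D_t)\big)+2\delta(S_t).
    \]
    If $s(A)>0$, it follows that $\norm{S_t}\to0$ as $t\to\infty$. This is impossible because the generator of $(S_t)_{t\ge0}$ has spectral bound $0$. So $s(A)=0$, and Lemma~\ref{lem:abel}(b) applies to each of $(e^{tA})_{t\ge0}$, $(e^{tB})_{t\ge0}$, and $(D_t)_{t\ge0}$.

    Suppose that $i\beta\notin\sigma(B)$. Choose $a$, $f_r$, and $h_r$ as in the proof of Theorem~\ref{thm:cyclicity}, with $n=1$. Then~\eqref{eq:limits} holds with $B$ in place of $A$ in the second limit. For $\zeta\in\bbT$, the functions in~\eqref{eq:test-functions} satisfy $p(g(t))=0$, and also $p(-w(t))=0$ because $a\le1/2$. Multiply the identity
    \[
        \zeta e^{-i\beta t}e^{tA}f_r-e^{tB}w(t)=e^{tA}g(t)+D_t(-w(t))
    \]
    by $re^{-rt}$, integrate, and apply Lemma~\ref{lem:abel}(b) to both terms on the right. As in Step~1, this gives
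    \[
        p\big(\zeta f_r-(1-a)\,r\Res(r,B)\modulus{f_r}\big)\to0\qquad\text{as }r\downarrow0.
    \]
    This is~\eqref{eq:step-one} for $B$. Steps~2 and~3 use nothing else about $f_r$ except $\norm{f_r}=1$, so they apply to $B$ and give a contradiction.
\end{proof}

\end{document}
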